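\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Almost complex manifolds with small rational cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the rational cohomology rings of closed almost complex manifolds with total Betti number four or five. We also determine which products of even-dimensional rational homology spheres are almost complex.
\end{abstract}

\section{Introduction}

A manifold is \emph{almost complex} if its tangent bundle is given the structure of a complex vector bundle, and \emph{stably complex} if this is done after adding a trivial bundle. Unless they only represent a bordism class, our manifolds are smooth, closed, connected and of positive dimension. The \emph{total Betti number} of $M$ is $b(M)=\dim H^*(M;\QQ)$. An orientable manifold with $b(M)=2$ is a \emph{rational homology sphere}. We study the question of which almost complex manifolds have small total Betti number.

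The answer is known for $b(M)\le3$. Albanese and Milivojevi\'c \cite{AM1}, extending the theorem of Borel and Serre on spheres, showed that $b(M)=2$ forces dimension $2$ or $6$. By work of Su and of Hu, see \cite{Hu}, the value $b(M)=3$ forces dimension $4$. We settle the next two cases.

\begin{thm}\label{T:main}
A graded $\QQ$-algebra of dimension four or five is the rational cohomology ring of an almost complex manifold if and only if it is the rational cohomology ring of one of the following manifolds.
\begin{enumerate}[label=(\alph*)]
\item $S^a\times S^b$ with $a,b$ odd, \ $S^2\times S^2$, \ $S^2\times S^4$, \ $S^2\times S^6$, \ $S^6\times S^6$, \ $\CP^3$, \ $\HP^3$.
\item $\#^3\CP^2$, \ $\CP^2\#\overline{\CP^2}\#\overline{\CP^2}$, \ $(S^1\times S^3)\#\overline{\CP^2}$, \ $\CP^4$, \ $\HP^2\#(S^2\times S^6)$.
\end{enumerate}
\end{thm}

The manifold $\HP^3$ itself is not almost complex \cite{Massey}. An almost complex manifold with its rational cohomology is due to Milivojevi\'c \cite{Mil}. Along the way we treat truncated polynomial rings of every height. In the next theorem the cases $m=1,2$ follow from the results quoted above.

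\begin{thm}\label{T:mono}
Let $M$ be almost complex with $H^*(M;\QQ)\cong\QQ[x]/(x^{m+1})$. Then $x$ has degree $2$ or $4$, or $M$ is a rational homology $6$-sphere.
\end{thm}

Datta and Subramanian \cite{DS} proved that the four products of even-dimensional spheres in Theorem \ref{T:main} are the only almost complex manifolds of the form $S^{2p}\times S^{2q}$. Albanese and Milivojevi\'c \cite{AM2} used twisted spin$^c$ Dirac operators to extend part of this to rational homology spheres. Theorem \ref{T:main} gives the full extension, and it assumes only the cohomology ring of a product. For actual products we can allow any number of factors.

\begin{thm}\label{T:products}
A product of even-dimensional rational homology spheres admits an almost complex structure if and only if every factor has dimension $2$, $4$ or $6$, the factors of dimension $6$ are spin$^c$, and there are at least as many factors of dimension $2$ as of dimension $4$.
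\end{thm}

Our arguments also apply to circle actions, with the number of fixed points in place of $b(M)$.

\begin{thm}\label{T:circle}
There is an almost complex manifold of dimension $2n$ with a structure-preserving circle action having exactly four fixed points if and only if $2n\in\{4,6,8,12\}$. For exactly five fixed points the condition is $2n\in\{4,8\}$.
\end{thm}

Actions with one, two or three fixed points were understood before: one is impossible, two force dimension $2$ or $6$, and three force dimension $4$, see \cite{Jang1}. Jang also excluded four fixed points in dimension $10$ \cite{Jang2}. The almost complex case of Kosniowski's conjecture \cite{Kos} predicts that a finite nonempty fixed set has at least $\lfloor n/2\rfloor+1$ points. By Theorem \ref{T:circle} this holds for $2n\le22$.

The proofs compare the Euler characteristic with the divisibility of the top Chern number. In Section \ref{S:ring} we attach to $M$ a small graded ring which carries Adams operations. In Section \ref{S:div} we derive from it three restrictions on the top Chern number. The theorems are deduced in Section \ref{S:acs}, where the existence statements use the following criterion of Sutherland \cite{Suth} and Thomas \cite{Thomas}.

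\begin{thm}\label{T:ST}
A stably complex manifold $M$ of dimension $2n$ with $\langle c_n,[M]\rangle=\chi(M)$ admits an almost complex structure.
\end{thm}

\section{The characteristic ring of an almost complex manifold}\label{S:ring}

Let $M$ be almost complex of dimension $2n$, with tangent bundle $T$ and Euler characteristic $\chi\neq0$. Give $c_i$ degree $i$. Let $\int\colon\QQ[c_1,\dots,c_n]\to\QQ$ be the linear map which takes the Chern number in degree $n$ and vanishes in all other degrees. Thus $\int c_n=\chi$. Put
\[
A=\QQ[c_1,\dots,c_n]\big/\bigl\{f:\textstyle\int fg=0\text{ for all }g\bigr\}.
\]
This is a graded algebra with $A^0=\QQ$, and $\int$ induces perfect pairings $A^j\times A^{n-j}\to\QQ$. It is a quotient of the subalgebra of $H^{2*}(M;\QQ)$ generated by the Chern classes, so $\dim A\le b(M)$. The next lemma is a form of the usual localization argument for counting fixed points, compare \cite{PT}.

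\begin{lem}\label{L:fixed}
If a circle acts on $M$, preserving the almost complex structure, with exactly $k$ fixed points, then $\chi=k$ and $\dim A\le k$.
\end{lem}

\begin{proof}
For a fixed point $P$, let $f(P)$ be the value of $f\in\QQ[c_1,\dots,c_n]$ on the elementary symmetric functions of the weights at $P$. The localization formula \cite{AB} states that
\[
\sum_P\frac{f(P)}{c_n(P)}=\int f\qquad\text{if }\deg f\le n.
\]
Taking $f=c_n$ gives $\chi=k$. Choose homogeneous polynomials representing a basis of $A$, and suppose that a nontrivial linear combination $f$ of them vanishes at all fixed points. Let $f_j$ be its part of highest degree $j$. There is a homogeneous $g$ of degree $n-j$ with $\int f_jg\neq0$. But the formula, applied to $fg$, gives $\int f_jg=0$. Hence the basis maps to a linearly independent subset of $\QQ^k$.
\end{proof}

Let $x_j\in A^j$ be the $j$-th component of $\ch(T)$. The total Chern class and the Todd class are
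\begin{equation}\label{E:exp}
c=\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,x_j\Bigr),\qquad
\td=\exp\Bigl(\sum_{j\ge1}\beta_jx_j\Bigr).
\end{equation}
Here $\beta_1=1/2$ and $\beta_j=-B_j/j$ for $j\ge2$, where $B_j$ is the Bernoulli number. In particular $\beta_j=0$ for odd $j\ge3$, and $\beta_2=-1/12$, $\beta_4=1/120$, $\beta_6=-1/252$. We write $\nu_\ell$ for the $\ell$-adic valuation. By the theorem of von Staudt and Clausen, $\nu_3(\beta_j)=-1-\nu_3(j)$ for even $j$.

Let $R\subset A$ be the ring of Chern characters of the virtual bundles associated with $T$ by representations of $U(n)$. For each integer $a\neq0$ it is preserved by the Adams operation $\psi^a$, which multiplies $A^j$ by $a^j$. It contains the elements
\[
\tau_a=\psi^a\ch(T)-n=\sum_{j\ge1}a^jx_j.
\]
For a prime $\ell$ and $X\in R$ we have $\psi^\ell X-X^\ell\in\ell R$, since this holds in the representation ring. We need two consequences of index theory.

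\begin{thm}[\cite{AH}, \cite{LW}]\label{T:RR}~
\begin{enumerate}[label=(\alph*)]
\item $\int X\cdot\td\in\ZZ$ for every $X\in R$.
\item $2\int c_1c_{n-1}+n(3n-5)\chi\equiv0\pmod{24}$. In particular, if $A^1=0$, then $3$ divides $n\chi$.
\end{enumerate}
\end{thm}

Part (b) is (a) applied to the Libgober--Wood formula for the second derivative of the $\chi_y$-genus at $y=-1$. It was used to count fixed points in \cite{GPS}.

Let $L^j\subset A^j$ consist of the degree $j$ components of those elements of $R$ which vanish in all degrees below $j$. Then $L=\bigoplus L^j$ is a subring of $A$, and Theorem \ref{T:RR}(a) gives
\begin{equation}\label{E:L}
\textstyle\int L^n\subset\ZZ.
\end{equation}
We write $R_{(\ell)},L_{(\ell)}\subset A$ for the localizations at $\ell$.

\section{Divisibility of the top Chern number}\label{S:div}

We begin with the case where $A$ is concentrated in degrees divisible by some $d\ge3$. Put
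\[
(\ell,a)=(2,3)\ \text{ if }d=3,\qquad(\ell,a)=(3,2)\ \text{ if }d\ge4,\qquad
e(j)=\sum_{i=1}^j\nu_\ell(a^{di}-1).
\]
Recall that $\nu_2(3^r-1)$ is $1$ for odd $r$ and $2+\nu_2(r)$ for even $r$, and that $\nu_3(2^r-1)\le1+\nu_3(r)$. Therefore
\begin{equation}\label{E:e}
e(j)=j+\lfloor j/2\rfloor+\nu_2(j!)\ \text{ if }d=3,\qquad
e(j)\le j+\nu_3(d^jj!)\ \text{ if }d\ge4.
\end{equation}
We have $\nu_\ell(j!)<j/(\ell-1)$ for $j\ge 1$, and $3/2+\nu_3(d)\le d/2$ for $d\ge4$. In both cases it follows that
\begin{equation}\label{E:slope}
e(j)<\frac{dj}{\ell-1}\qquad\text{for }j\ge1.
\end{equation}
The following lemma plays two Adams operations against each other, as Adams and Atiyah do in their solution of the Hopf invariant one problem \cite{AA}.

\begin{lem}\label{L:divided}
Suppose that $A$ is concentrated in degrees divisible by $d\ge3$. If $x\in L_{(\ell)}$ is homogeneous of positive degree, then $x^r/r!\in L_{(\ell)}$ for all $r\ge0$.
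\end{lem}

\begin{proof}
Let $x\ne0$ have degree $q$, and choose $X\in R_{(\ell)}$ with lowest term $x$. Put $J=(\ell-1)q/d$ and $t_i=a^{q+di}$, and consider the interpolation polynomial
\[
F(t)=\sum_{i=0}^J\ell^{\,q+di}\prod_{0\le h\le J,\ h\neq i}\frac{t-t_h}{t_i-t_h}.
\]
The elements $F(\psi^a)X$ and $\psi^\ell X$ agree in all degrees up to $q+dJ=\ell q$. The denominator of the $i$-th summand has valuation $e(i)+e(J-i)$, which is less than $q$ by \eqref{E:slope}. So $F$ has coefficients in $\ell\ZZ_{(\ell)}$. Since $X^\ell\equiv\psi^\ell X$ modulo $\ell R_{(\ell)}$, there is a $Z\in R_{(\ell)}$ such that $X^\ell$ and $\ell Z$ agree in all degrees up to $\ell q$. Then $Z$ vanishes below degree $\ell q$, and so $\gamma(x):=x^\ell/\ell$ lies in $L_{(\ell)}$.

Now write $r=\sum r_i\ell^i$ in base $\ell$. The $i$-fold iterate of $\gamma$ is $\gamma^i(x)=x^{\ell^i}/\ell^{(\ell^i-1)/(\ell-1)}$. Hence $x^r/r!$ equals $\prod_i\gamma^i(x)^{r_i}$ up to a unit of $\ZZ_{(\ell)}$.
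\end{proof}

\begin{prop}\label{P:sparse}
Suppose that $A$ is concentrated in degrees divisible by $d\ge3$, and write $n=dm$. If $\chi=m+1$, then either $(d,m)=(3,1)$, or $d\ge4$ and $m=2$.
\end{prop}

\begin{proof}
The element $\prod_{i=1}^{j-1}(\psi^a-a^{di})\tau_1$ of $R$ vanishes below degree $dj$. Its component in that degree shows that $\ell^{e(j-1)}x_{dj}\in L_{(\ell)}$. Thus
\[
(dj-1)!\,x_{dj}\in\ell^{g(j)}L_{(\ell)},\qquad g(j):=\nu_\ell\bigl((dj-1)!\bigr)-e(j-1).
\]
By \eqref{E:exp}, the class $c_n$ is a signed sum of the products $\prod_j\bigl((dj-1)!\,x_{dj}\bigr)^{r_j}/r_j!$ with $\sum jr_j=m$. Lemma \ref{L:divided} and \eqref{E:L} give
\begin{equation}\label{E:min}
\nu_\ell(\chi)\ge\min\{g(j_1)+\dots+g(j_s):j_1+\dots+j_s=m,\ j_i\ge1\}.
\end{equation}
To estimate $g$, write $(dj-1)!=d^{j-1}(j-1)!\,\Pi_j$. Here $\Pi_j$ is the product of the $j$ blocks $(di+1)\cdots(di+d-1)$ with $0\le i<j$.

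Let $d\ge4$. By \eqref{E:e} we have $g(j)\ge\nu_3(\Pi_j)-(j-1)$. Every block is divisible by $3$, and for $d\ge7$ by $9$. For $d=4,5,6$, each interval $(3dk,3d(k+1))$ contains a multiple of $9$ which is not divisible by $d$. This only has to be checked for $k=0,1,2$, where one can take $9,18,27$ for $d=4$, then $9,18,36$ for $d=5$, and $9,27,45$ for $d=6$. In all cases $\nu_3(\Pi_j)\ge j+\lfloor j/3\rfloor$, so $g(j)\ge(j+1)/3$. Now \eqref{E:min} gives $\nu_3(m+1)\ge(m+1)/3$, which forces $m=2$.

Let $d=3$. Then $g(j)=\nu_2(\Pi_j)-(j-1)-\lfloor(j-1)/2\rfloor$. For $i\equiv0,\dots,7\pmod8$, the block $(3i+1)(3i+2)$ has valuation at least $1,2,3,1,1,3,2,1$ respectively. The resulting lower bounds for $g(1),\dots,g(8)$ are
\[
1,\ 2,\ 3,\ 3,\ 2,\ 4,\ 4,\ 4,
\]
and the bound grows by $2$ when $j$ grows by $8$. Hence $g(j)\ge(j+3)/4$, and a partition with $s$ parts contributes at least $(m+3s)/4$ to \eqref{E:min}. The inequality $\nu_2(m+1)\ge(m+3)/4$ leaves $m=1,3,7$. For $m=3$ and $m=7$, both $g(m)$ and $(m+6)/4$ exceed $\nu_2(m+1)$. So $m=1$.
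\end{proof}

Next we consider rings which look like that of a product of two spheres.

\begin{prop}\label{P:pair}
Let $n=p+q$ with $1\le p\le q$. Suppose that $A$ is concentrated in degrees $0,p,q,n$ and that all products of three elements of positive degree vanish. If $\chi=4$, then $(p,q)$ is one of $(1,1)$, $(1,2)$, $(1,3)$, $(3,3)$.
\end{prop}

\begin{proof}
We may assume $n\ge4$. Put $z=\int x_n$. Put $y=\int x_px_q$ if $p<q$, and $y=\frac12\int x_p^2$ if $p=q$. Theorem \ref{T:RR}(a), applied to $\tau_1^2$, $\tau_1$ and $1$, shows that
\begin{equation}\label{E:three}
2y,\qquad N:=z+(\beta_p+\beta_q)y,\qquad\beta_nz+\beta_p\beta_qy
\end{equation}
are integers. From \eqref{E:exp} we obtain
\begin{equation}\label{E:chi}
(-1)^{n-1}\chi=(n-1)!\,z-(p-1)!\,(q-1)!\,y=(n-1)!\,N-\kappa y,
\end{equation}
where $\kappa=(n-1)!\,(\beta_p+\beta_q)+(p-1)!\,(q-1)!$. As $3$ does not divide $\chi$, we must have $\kappa\notin3\ZZ_{(3)}$.

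Let $n\ge7$ and $j<n$. We claim that $(n-1)!\,\beta_j\in3\ZZ_{(3)}$ unless $j=6$ and $n\le9$. If $6\nmid j$, then $\nu_3(\beta_j)\ge-1$, while $9$ divides $(n-1)!$. If $6\mid j$ and $n\ge10$, then $3\cdot9\cdot j$ divides $(n-1)!$. This proves the claim. Moreover $n\ge7$ implies $q\ge4$, so $3$ divides $(q-1)!$. We conclude that $n\le6$, or $q=6$ and $p\le3$. Apart from the pairs in the statement, eight pairs remain.

For $(2,2)$, $(2,3)$, $(2,4)$ and $(1,5)$ the number $\kappa$ is $0$, $0$, $-3$ and $84$ respectively, so it is divisible by $3$. For $(1,4)$ and $(1,6)$ the last number in \eqref{E:three} is $\beta_qy/2$. Hence $z\in\ZZ_{(3)}$, and the first expression in \eqref{E:chi} is divisible by $3$. The pair $(2,6)$ contradicts Theorem \ref{T:RR}(b). For $(3,6)$ we have $\kappa=80$, so \eqref{E:chi} is divisible by $5$.
\end{proof}

For odd Euler characteristic we work at the prime $2$.

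\begin{prop}\label{P:odd}
Suppose that $\chi$ is odd, that $\dim A\le5$, and that $A$ is not of the form $\QQ[x]/(x^5)$. Then $n=2$ or $n=4$.
\end{prop}

\begin{proof}
The top Stiefel--Whitney class of $M$ is the square of the middle Wu class, and the latter is a polynomial in the mod $2$ Chern classes. Hence $n=2q$ is even, and $\int c_I^2$ is odd for some monomial $c_I$ of degree $q$. In particular $A^q\ne0$. Assume that $q\ge3$.

By duality there is a $p$ with $0<p<q$ such that $A$ is concentrated in degrees $0,p,q,n-p,n$, and $\dim A^p\le1$. Suppose that some product of elements of positive degree were nonzero in $A^q$. Then $A^p=\QQ x$, $q=2p$ and $A^q=\QQ x^2$. Duality would give $x^4\ne0$, so $A=\QQ[x]/(x^5)$, which is excluded. All such products therefore vanish, and $c_I=c_q=\pm(q-1)!\,x_q$ in $A$. Put
\[
y=\int x_q^2,\qquad y'=\int x_px_{n-p},\qquad r=q-p,\qquad s=\nu_2\bigl((q-1)!\bigr).
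\]
Since $\int c_q^2$ is odd,
\begin{equation}\label{E:vy}
\nu_2(y)=-2s\le-2.
\end{equation}

For any integer $a\ne0$ the element $\tau_a-a^p\tau_1$ vanishes below degree $q$. The components of $\tau_1\td$ in degrees $0,p,q$ are $0,x_p,x_q$. Thus
\begin{equation}\label{E:a}
\int(\tau_a-a^p\tau_1)\,\tau_1\td=a^p(a^r-1)\bigl(y+(a^r+1)y'\bigr)\in\ZZ.
\end{equation}
If $r$ is odd, then $a=-1$ gives $2y\in\ZZ$, contradicting \eqref{E:vy}.

Let $r$ be even. Taking $a=2$ and $a=3$ in \eqref{E:a} shows that
\[
2^p\bigl(y+(2^r+1)y'\bigr)\quad\text{and}\quad2^{2+\nu_2(r)}\bigl(y+(3^r+1)y'\bigr)
\]
lie in $\ZZ_{(2)}$. As $3^r-2^r$ is odd, it follows that $\nu_2(y)\ge-\max\{p,2+\nu_2(r)\}$. If $q\ge5$, then $s\ge\lfloor(q-1)/2\rfloor+1\ge3$. In that case $p<q\le2s$ and $2+\nu_2(r)\le2+s<2s$, again contradicting \eqref{E:vy}.

It remains to treat $r=2$ and $(p,q)=(1,3)$ or $(2,4)$. In both cases $x_p^2=0$, so all triple products of elements of positive degree vanish. Hence $\int\tau_1^2\td=y+2y'$ is an integer. We also know that $4(y+5y')\in\ZZ_{(2)}$. So $4(y+5y')-10(y+2y')=-6y$ lies in $\ZZ_{(2)}$, which contradicts \eqref{E:vy}.
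\end{proof}

\section{Almost complex structures on manifolds with small cohomology}\label{S:acs}

\begin{proof}[Proof of Theorem \ref{T:mono}]
The class $x$ has even degree $2d$, and $\chi=m+1$. Suppose that $d\ge3$ and $(d,m)\ne(3,1)$. Proposition \ref{P:sparse} gives $m=2$ and $d\ge4$. Then $\chi=3$, $\dim A\le3$ and $n\ge8$, which Proposition \ref{P:odd} excludes.
\end{proof}

The next statement contains what Theorems \ref{T:main} and \ref{T:circle} have in common.

\begin{prop}\label{P:small}~
\begin{enumerate}[label=(\alph*)]
\item If $\chi=4$ and $\dim A\le4$, then $n\in\{2,3,4,6\}$.
\item If $\chi=5$ and $\dim A\le5$, or if $\chi=1$ and $\dim A\le3$, then $n\in\{2,4\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A connected surface has $\chi\le2$, so $n\ge2$. By duality $A$ is concentrated in degrees $0,p,q,n$ for some $1\le p\le q$ with $p+q=n$. If all triple products of elements of positive degree vanish, Proposition \ref{P:pair} applies. Otherwise $n=3p$ and $q=2p$, and Proposition \ref{P:sparse} gives $p\le2$.

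(b) By Proposition \ref{P:odd} we may assume that $A=\QQ[x]/(x^5)$ and $\chi=5$. Let $d$ be the degree of $x$ in $A$. Proposition \ref{P:sparse} excludes $d\ge3$, and Theorem \ref{T:RR}(b) excludes $d=2$. So $n=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:circle}]
Necessity follows from Lemma \ref{L:fixed} and Proposition \ref{P:small}. Generic circles in the standard tori act with four fixed points on $S^2\times S^2$, $\CP^3$, $S^2\times S^6$ and $S^6\times S^6$, where $S^6=G_2/SU(3)$. They act with five fixed points on $\CP^4$ and on the toric blow-up of $\CP^2$ in two points.
\end{proof}

Two of the rings in Theorem \ref{T:main} will be realized by rational surgery. We use the following special case of Sullivan's realization theorem, in the stably complex form proved by Milivojevi\'c \cite{Mil}.

\begin{thm}\label{T:real}
Let $X$ be a simply connected oriented manifold of dimension $4r\ge8$. Let $c_i\in H^{2i}(X;\QQ)$, with $c_0=1$, satisfy the following conditions.
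\begin{enumerate}[label=(\alph*)]
\item $\bigl(\sum c_i\bigr)\bigl(\sum(-1)^ic_i\bigr)=\sum(-1)^ip_i(X)$.
\item The numbers $\langle c_I,[X]\rangle$ are the Chern numbers of a complex bordism class.
\item Either $c_1\neq0$ or $X$ is spin.
\end{enumerate}
Then there is a simply connected stably complex manifold of the rational homotopy type of $X$ whose fundamental class and rational Chern classes correspond to $[X]$ and the $c_i$.
\end{thm}

The general theorem concerns rational Poincar\'e spaces. It has further hypotheses on the intersection form and the signature and, if $c_1=0$ and $r$ is odd, on the parity of twisted $\hat A$-numbers. Here these follow from (a) and (c), because $X$ is a smooth manifold.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $M$ be almost complex of dimension $2n$, with signature $\sigma$. Recall that $\chi+\sigma\equiv0\pmod4$ if $n=2$, since this number is four times the Todd genus.

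Suppose that $b(M)=4$. Besides the bottom and top class there are two classes of complementary degrees. If these degrees are odd, the ring is that of a product of two odd spheres. Otherwise they are $2p\le2q$, and $\chi=4$. If some triple product of classes of positive degree is nonzero, the ring is $\QQ[x]/(x^4)$. By Theorem \ref{T:mono} it is then the ring of $\CP^3$ or $\HP^3$. If all triple products vanish, Proposition \ref{P:pair} leaves four pairs $(p,q)$. For $p<q$ we obtain the rings of $S^2\times S^4$ and $S^2\times S^6$. For $p=q$ we have $|\sigma|\le2$, and in fact $\sigma=0$. This follows from the congruence above if $p=1$, and from the signature formula $945\sigma=62\langle p_3,[M]\rangle$ if $p=3$. An indefinite unimodular form of rank two is hyperbolic over $\QQ$, so we obtain the rings of $S^2\times S^2$ and $S^6\times S^6$.

Suppose that $b(M)=5$. Then the middle Betti number is odd and $n$ is even. Either all cohomology has even degree and $\chi=5$, or the even part has dimension three and $\chi=1$. By Proposition \ref{P:small} we have $n=2$ or $n=4$. If $n=2$, then $(b_1,b_2,\sigma)$ is $(0,3,3)$, $(0,3,-1)$ or $(1,1,-1)$. Unimodular forms of rank one and three are diagonalizable over $\ZZ$, and this gives the first three rings in (b). If $n=4$, Theorem \ref{T:RR}(b) shows that $b_2\neq0$, so $b_2=b_4=b_6=1$. Let $x$ generate $H^2(M;\QQ)$. If $x^2\neq0$, the ring is that of $\CP^4$. If $x^2=0$, then $x\cdot H^4(M;\QQ)=0$ by duality, and the ring is that of $\HP^2\#(S^2\times S^6)$.

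We turn to existence. Products of two odd spheres are complex manifolds. So are $\CP^3$, $\CP^4$ and the blow-ups $\CP^2\#\overline{\CP^2}\#\overline{\CP^2}$ and $(S^1\times S^3)\#\overline{\CP^2}$. The four products of even spheres are almost complex \cite{DS}, and so is $\#^3\CP^2$, see for instance \cite{GK}. For the last two rings it suffices, by Theorem \ref{T:ST}, to give classes as in Theorem \ref{T:real} whose top Chern number is the Euler characteristic.

Let $X=\HP^2\#(S^2\times S^6)$. Choose generators $x,u,x'$ of degrees $2,4,6$ such that $xx'=u^2$ evaluates to $1$ and $p(X)=1+2u+7u^2$. Put
\[
c=1+x-u+2x'+5u^2.
\]
Conditions (a) and (c) hold, and the numbers $(c_1^4,c_1^2c_2,c_2^2,c_1c_3,c_4)$ are $(0,0,1,2,5)$. The Chern numbers of complex bordism classes of this dimension are the integer solutions of
\begin{gather*}
-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4\equiv0\pmod{720},\\
2c_1^4+c_1^2c_2\equiv0\pmod{12},\qquad c_1c_3-2c_4\equiv0\pmod4,
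\end{gather*}
see \cite{Geiges}. So (b) holds as well.

For $X=\HP^3$ the result is in \cite{Mil}, and we include the short verification. Let $u$ be the generator with $p(X)=(1+u)^8(1+4u)^{-1}$, and orient $X$ by $u^3$. Put
\[
c=(1-u)^4(1-4u)^{-1/2}=1-2u+4u^2+4u^3.
\]
Again (a) and (c) hold. Write $c=\prod_{i=1}^3(1-y_i^2)$ formally, and let $E_j$ be the $j$-th elementary symmetric function of the $e^{y_i}+e^{-y_i}-2$. The Chern characters of the $K$-theory Chern classes are integral polynomials in the $E_j$. By the Hattori--Stong theorem \cite{Stong}, condition (b) therefore holds if $\langle E\cdot\td,[X]\rangle$ is an integer for every monomial $E$ in the $E_j$. We have
\[
\td=1-\frac u6+\frac{u^2}{90},\qquad E_1=2u-\frac{u^2}3-\frac{7u^3}{90},\qquad
E_2=4u^2+\frac{5u^3}3,\qquad E_3=-4u^3.
\]
The nonzero monomials $1,E_1,E_2,E_1^2,E_3,E_1E_2,E_1^3$ give $0,0,1,-2,-4,8,8$.
\end{proof}

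\begin{proof}[Proof of Theorem \ref{T:products}]
Let $M=\Sigma_1\times\dots\times\Sigma_r$ with $\dim\Sigma_i=2n_i$, and let $u_i$ be the pullback of an orientation class of $\Sigma_i$. For a nonempty set $I\subset\{1,\dots,r\}$ put $n_I=\sum_{i\in I}n_i$ and $u_I=\prod_{i\in I}u_i$, and let $M_I\subset M$ be the corresponding subproduct. By the signature theorem the rational Pontryagin classes of each $\Sigma_i$ vanish. Hence so do those of each $M_I$.

Suppose that $M$ is almost complex, and write $\ch(T)=n+\sum_Ia_Iu_I$. The vanishing of the Pontryagin classes means that $a_I=0$ whenever $n_I$ is even. The normal bundle of $M_I$ is trivial, so $M_I$ is stably complex, with Todd class $e^{c_1/2}$. By \cite{AH} the polynomial
\[
f(k)=\bigl\langle\ch(T)\,e^{(k+1/2)c_1},[M_I]\bigr\rangle
\]
takes integer values on $\ZZ$. By $3$-adic continuity $a_I=f(-1/2)$ lies in $\ZZ_{(3)}$. Since $u_I^2=0$, the first formula in \eqref{E:exp} becomes
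\[
c(T)=\prod_{n_I\text{ odd}}\bigl(1+(n_I-1)!\,a_Iu_I\bigr).
\]
Thus $\chi(M)=2^r$ is, up to sign, the sum of the numbers $\prod_I(n_I-1)!\,a_I$ over all partitions of $\{1,\dots,r\}$ into sets $I$ with $n_I$ odd. One of these terms is not divisible by $3$. In that partition every $n_I$ is $1$ or $3$. So all $n_i\le3$, and each factor of dimension $4$ is paired with its own factor of dimension $2$. All factors are stably complex and hence spin$^c$.

Conversely, every oriented $4$-manifold is spin$^c$, and every spin$^c$ $6$-manifold is almost complex, see \cite{Wall}. Pair each factor of dimension $4$ with a factor $S^2$. Then $M$ is a product of $2$-spheres and almost complex $6$-manifolds.
\end{proof}

\begin{rem}
We do not determine all the heights which occur in Theorem \ref{T:mono} when $x$ has degree $4$. The results above show that $m=3$ occurs and that $m=1,2,4$ do not.
\end{rem}

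\begin{thebibliography}{99}
\bibitem{AA} J.~F. Adams and M.~F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. 17 (1966).
\bibitem{AM1} M. Albanese and A. Milivojevi\'c, \emph{On the minimal sum of Betti numbers of an almost complex manifold}, Differential Geom. Appl. 62 (2019).
\bibitem{AM2} M. Albanese and A. Milivojevi\'c, \emph{Connected sums of almost complex manifolds, products of rational homology spheres, and the twisted spin$^c$ Dirac operator}, arXiv:1905.01760.
\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).
\bibitem{AH} M.~F. Atiyah and F. Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. 65 (1959).
\bibitem{DS} B. Datta and S. Subramanian, \emph{Nonexistence of almost complex structures on products of even-dimensional spheres}, Topology Appl. 36 (1990).
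\bibitem{Geiges} H. Geiges, \emph{Chern numbers of almost complex manifolds}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{GPS} L. Godinho, \'A. Pelayo and S. Sabatini, \emph{Fermat and the number of fixed points of periodic flows}, Commun. Number Theory Phys. 9 (2015).
\bibitem{GK} O. Goertsches and P. Konstantis, \emph{Almost complex structures on connected sums of complex projective spaces}, arXiv:1710.05316.
\bibitem{Hu} J. Hu, \emph{Almost complex manifolds with total Betti number three}, arXiv preprint (2021).
\bibitem{Jang1} D. Jang, \emph{Circle actions on almost complex manifolds with isolated fixed points}, J. Geom. Phys. 119 (2017).
\bibitem{Jang2} D. Jang, \emph{Lower bound on the number of fixed points for circle actions on 10-dimensional almost complex manifolds}, arXiv preprint.
\bibitem{Kos} C. Kosniowski, \emph{Some formulae and conjectures associated with circle actions}, Topology Symposium Siegen 1979, Lecture Notes in Math. 788, Springer, 1980.
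\bibitem{LW} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).
\bibitem{Massey} W.~S. Massey, \emph{Non-existence of almost-complex structures on quaternionic projective spaces}, Pacific J. Math. 12 (1962).
\bibitem{Mil} A. Milivojevi\'c, \emph{On the characterization of rational homotopy types and Chern classes of closed almost complex manifolds}, Complex Manifolds 9 (2022).
\bibitem{PT} \'A. Pelayo and S. Tolman, \emph{Fixed points of symplectic periodic flows}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem{Stong} R.~E. Stong, \emph{Relations among characteristic numbers I}, Topology 4 (1965).
\bibitem{Suth} W.~A. Sutherland, \emph{A note on almost complex and weakly complex structures}, J. London Math. Soc. 40 (1965).
\bibitem{Thomas} E. Thomas, \emph{Complex structures on real vector bundles}, Amer. J. Math. 89 (1967).
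\bibitem{Wall} C.~T.~C. Wall, \emph{Classification problems in differential topology V: On certain 6-manifolds}, Invent. Math. 1 (1966).
\end{thebibliography}

\end{document}
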